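\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\Amp}{\mathrm{Amp}}\newcommand{\Bbig}{\mathrm{Big}}
\newcommand{\Def}{\mathrm{Def}}\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Mov}{\mathrm{Mov}}\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\cMov}{\overline{\mathrm{Mov}}}
\newcommand{\ob}{\operatorname{ob}}\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Yg}{Y^{\mathrm{gen}}}
\newcommand{\cC}{\bar{\mathcal C}}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\DD}{\mathbb D}\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
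\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Reflection groups on smooth projective varieties of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We attach a Coxeter group $W_Y^{big}$ to every smooth complex projective variety $Y$. If $H^2(Y,\cO_Y)=0$ and $Y$ is unobstructed, it acts on the movable cone of a very general deformation, and for $-K_Y$ nef the movable cone of $Y$ gives a fundamental domain. This extends a theorem of Lutz from threefolds to all dimensions. For $-K_Y$ nef we then drop both hypotheses: the movable cone of the very general fiber of \emph{any} projective deformation of $Y$ is a chamber for a reflection subgroup of $W_Y^{big}$. The statement for nef cones fails in every dimension at least four, and we give its correct form.
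\end{abstract}
\maketitle

\section{Introduction and overview of results}

When a smooth projective variety $Y$ is deformed, its nef and movable cones can jump. For K3 surfaces, and for the anticanonical surfaces of Looijenga~\cite{Loo}, the jump is described by reflections in $(-2)$-curves. Wilson~\cite{Wil} and Lutz~\cite{Lut24} found similar reflection groups on Calabi--Yau threefolds. Markman~\cite{Mar10,Mar11} and Namikawa~\cite{Nam} treated symplectic varieties. For Fano manifolds neither cone jumps, by Wi\'sniewski~\cite{Wis} and de Fernex--Hacon~\cite{dFH}.

The closest earlier result is a theorem of Lutz~\cite[Theorem 1.1]{Lut26}. For a smooth projective \emph{threefold} $Y$ with $H^2(Y,\cO_Y)=0$ and $\Def(Y)$ smooth, he constructs groups $W_Y^{sm}\subset W_Y^{big}$ acting on the nef and movable cones of a very general deformation $\Yg$. When $-K_Y$ is nef, he shows that the cones of $Y$ are fundamental domains for these actions inside the big cone. We extend this theorem to all dimensions and, for $-K_Y$ nef, to all projective deformations.

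Write $\Mov^b(Y)=\cMov(Y)\cap\Bbig(Y)$. For a convex cone $\cK$, let $\cK^+$ be the convex hull of the rational points of $\overline{\cK}$. A fundamental domain is always required to meet every orbit exactly once. The groups are defined in Section~\ref{ss:roots}.

\begin{theorem}[Generic cones]\label{thm:A}
Let $Y$ be a smooth projective variety of dimension $n\ge2$ with $H^2(Y,\cO_Y)=0$ and $\Def(Y)$ smooth.
\begin{enumerate}
\item The Coxeter groups $W_Y^{big}$ and $W_Y^{sm}$ act faithfully on $\cMov(\Yg)$ and $\Nef(\Yg)$, respectively.
\item If $-K_Y$ is nef, then $\Mov^b(Y)$ and $\Mov^+(Y)$ are fundamental domains for $W_Y^{big}$ on $\Mov^b(\Yg)$ and $\Mov^+(\Yg)$.
\item Let $-K_Y$ be nef and put $\Pi=\Nef(\Yg)\cap\cMov(Y)$. Then $\Pi\cap\Bbig(Y)$ and $\Pi^+$ are fundamental domains for $W_Y^{sm}$ on $\Nef(\Yg)\cap\Bbig(\Yg)$ and $\Nef^+(\Yg)$. If $n\le3$, then $\Pi=\Nef(Y)$.
\end{enumerate}
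\end{theorem}

The bound $n\le3$ is sharp. For every $n\ge4$ there is a weak Fano $n$-fold whose nef cone is not a fundamental domain for \emph{any} linear group acting on $\Nef(\Yg)$ (Proposition~\ref{prop:example}).

Without the two hypotheses of Theorem~\ref{thm:A}, the Picard number can drop under deformation, and different components of $\Def(Y)$ can have different generic cones. One cone attached to $Y$ still controls all of them.

\begin{theorem}[Arbitrary deformations]\label{thm:B}
Let $Y$ be a smooth projective variety of dimension $n\ge2$ with $-K_Y$ nef, and put $\cT_Y=W_Y^{big}\cdot\Mov^b(Y)$. Let $Y'$ be a very general fiber of any smooth projective deformation of $Y$ over an irreducible germ, and let $N=N^1(Y')\subset N^1(Y)$.
\begin{enumerate}
\item The cone $\cT_Y$ is convex.
\item There is a subgroup $W'\subset W_Y^{big}$, generated by reflections and acting faithfully on $N$, such that $\Mov^b(Y')$ and $\Mov^+(Y')$ are fundamental domains for $W'$ on $\cT_Y\cap N$ and $\cT_Y^+\cap N$.
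\item If $x\in\Mov^b(Y')$ and $x_0$ is the point of its $W_Y^{big}$-orbit in $\Mov^b(Y)$, then $\vol_{Y'}(x)=\vol_Y(x_0)$.
\end{enumerate}
\end{theorem}

The group $W'$ is generated by reflections in classes of divisors that survive on $Y'$. It is all of $W_Y^{big}$ for the constant family, and it is trivial for $Y'=\Yg$ in Theorem~\ref{thm:A}. Nefness of $-K_Y$ cannot be omitted (Section~\ref{ss:hyp}).

\subsection{Deformation roots}\label{ss:roots}
A \emph{conic contraction} is a primitive $K$-trivial divisorial contraction $p\colon X\to\bar X$ of a projective $\QQ$-factorial terminal $n$-fold such that the image $B$ of the exceptional divisor $E$ has dimension $n-2$. The general fiber $\ell$ of $E\to B$ is then $\PP^1$ or a line pair, and $E\cdot\ell=-2$ (Lemma~\ref{lem:conic}).

\begin{definition}\label{def:root}
A \emph{conic model} of a prime divisor $E\subset Y$ is a sequence of flops $Y\dashrightarrow X$ together with a conic contraction $X\to\bar X$ of the strict transform of $E$. On a resolution $\tilde B$ of $B$, put
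\[
M_E=\omega_{\tilde B}\otimes\omega_{\bar X}^{-1}|_{\tilde B}.
\]
We call $E$ a \emph{root}, and write $E\in\Delta_Y^{big}$, if it has a conic model with $H^0(\tilde B,M_E)\ne0$.
\end{definition}

For a root, the class $\ell_E\in N_1(Y)$ of $\ell$ does not depend on the model (Proposition~\ref{prop:rigid}). The group $W_Y^{big}$ is generated by the reflections
\[
\sigma_E(x)=x+(x\cdot\ell_E)[E],\qquad E\in\Delta_Y^{big}.
\]
In the setting of Theorem~\ref{thm:A}, let $\Delta_Y^{sm}$ be the set of roots whose mirror $\ell_E^\perp$ meets $\Amp(\Yg)$, and let $W_Y^{sm}$ be the subgroup they generate.

For threefolds, every root in the sense of Lutz is a root in our sense by \cite[Proposition 5.1]{Lut26}. When the curves $B$ are smooth, both sets of roots agree with his; see \cite[Proposition 4.7]{Lut26}. As he points out, his paper relies on the smoothness of $B$, which fails in a local example of Brown--Wemyss~\cite{BW}. We assume nothing about the singularities of $B$ or $E$.

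Two auxiliary results of \cite{Lut26} are not extended here. Contractibility is part of Definition~\ref{def:root}, whereas Lutz deduces it in dimension three. For membership in $\Delta_Y^{sm}$ we give only a sufficient geometric condition (Lemma~\ref{lem:small}).

\subsection{Proof overview}
As in \cite{Wil,Lut24,Lut26}, a reflection is realized by flopping the total space of a deformation. We work with one analytic family over a disc at a time. The modified families need not be projective, which is what allows the Picard number to jump.

The central step is Theorem~\ref{thm:ob}, which explains the condition $H^0(\tilde B,M_E)\ne0$. If $E$ disappears in a family, the flop is a second deformation of $Y$. The two families first differ by a vector field with a simple pole along $E$. Its residue is a twisted canonical form on an open part of $B$, and we use the smoothness of $Y$ to extend this form to $\tilde B$. Conversely, every such form gives a first-order deformation that obstructs $E$. This replaces the classification of contractions and the Hodge modules used in dimension three.

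\subsection{Outline}
Section~\ref{sec:bg} fixes conventions. Sections~\ref{sec:con} and~\ref{sec:def} treat conic contractions and their deformations. Theorem~\ref{thm:A}(1) is proved in Section~\ref{sec:weyl}, and the remaining assertions in Section~\ref{sec:nef}. Section~\ref{sec:ex} contains the examples.

\section{Background}\label{sec:bg}
\subsection{Background on contractions}
We work over $\mathbb C$, follow \cite{KM98}, and write $N^1$ for the real N\'eron--Severi space. Throughout, $Y$ is a smooth projective $n$-fold and $X$ is a projective $\QQ$-factorial terminal $n$-fold. A contraction is primitive if its relative Picard rank is one. \emph{Flips} and \emph{flops} of $X$ are those of primitive small contractions that are $K$-negative and $K$-trivial, respectively. We identify divisors on small $\QQ$-factorial modifications (SQMs) by strict transform.

Let $p\colon X\to\bar X$ be a primitive $K$-nonpositive birational contraction. Choose an effective $G$ with $-G$ relatively ample. Then $p$ is a Mori contraction for the klt pair $(X,\epsilon G)$. Hence $R^ip_*\cO_X=0$ for $i>0$, the variety $\bar X$ is Cohen--Macaulay, and numerically $p$-trivial line bundles descend. In particular, $\omega_X$ and $\omega_{\bar X}$ are invertible in a conic model.

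The next lemma is a version of the Lemma in \cite{Kaw91}.

\begin{lemma}\label{lem:subadj}
Let $f\colon X\to Z$ be a birational contraction, $S$ an irreducible component of $\Exc(f)$, and $\tilde S$ a resolution of $S$. If $G$ is a component of a general fiber of $\tilde S\to f(S)$, then $K_G-K_X|_G$ is not pseudoeffective.
\end{lemma}
\begin{proof}
After cutting $Z$ by general hyperplanes and shrinking, we may assume that $Z$ is affine, $f(S)$ is a point and $G=\tilde S$. Put $d=\dim S\ge1$ and let $H$ be ample. The base ideal of $|-H|$ vanishes exactly on $\Exc(f)$. Let $c>0$ be its log canonical threshold at the generic point of $S$, and let $\Gamma\sim_\QQ-cH$ be $c$ times the average of many general members of $|-H|$. Then $(X,\Gamma)$ is log canonical at the generic point of $S$, and $S$ is a log canonical center. By subadjunction (\cite{Kaw98}, \cite[Theorem 1.1]{FH}), on the normalization $S^\nu$ the class $(K_X+\Gamma)|_{S^\nu}-K_{S^\nu}$ is the sum of an effective divisor and the pushforward of a nef divisor. Therefore
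$(K_G-K_X|_G)\cdot H^{d-1}\le-c\,H^d\cdot S<0$.
\end{proof}

\subsection{Background on deformation theory}\label{ss:def}
Let $\DD$ be the germ of a disc with coordinate $t$. A \emph{family} with central fiber $X$ is a proper flat morphism $\cX\to\DD$ of complex spaces, with an identification $\cX_0=X$, such that $(\cX,X)$ is plt. The last condition is automatic if $X$ is smooth. Families need not be projective. Divisors on $\cX$ are always taken not to contain $X$, which is harmless because $X$ is principal. A prime divisor $E\subset X$ \emph{persists} in $\cX$ if $\cE\cap X=E$ as sets for some prime divisor $\cE\subset\cX$.

Consider a smooth projective deformation of $Y$ over an irreducible germ. Outside countably many proper analytic subsets of the base, parallel transport identifies the spaces $N^1$ of the fibers with one rational subspace $N\subset N^1(Y)$, which contains an ample class. Outside such subsets, the cones $\Nef$, $\cMov$, $\Bbig$ and the volume function are constant. Resolving the base and restricting to a very general disc changes none of these data. Over a disc, $N$ is spanned by restrictions of divisors on the total space, and sections of a given line bundle extend from a very general fiber.

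\subsection{Background on reflection groups}
Let $\Lambda$ be a lattice with an integral linear form $\deg$. A set $\Delta$ of pairs $(\alpha,\alpha^\vee)\in\Lambda\times\Lambda^*$ is a set of \emph{generalized roots} if
\begin{enumerate}
\item[(a)] $\alpha^\vee(\alpha)=-2$ and $\deg\alpha>0$ for all $\alpha$, and some $A\in\Lambda_\RR$ has $\alpha^\vee(A)>0$ for all $\alpha$;
\item[(b)] for distinct pairs, $\alpha^\vee(\beta)\ge0$, and $\alpha^\vee(\beta)=0$ implies $\beta^\vee(\alpha)=0$.
\end{enumerate}
For $J\subset\Delta$, let $W_J$ be generated by the maps $x\mapsto x+\alpha^\vee(x)\alpha$ with $\alpha\in J$, and let $\cC_J$ be the cone where $\alpha^\vee\ge0$ for all $\alpha\in J$. Put $W=W_\Delta$ and $\cC=\cC_\Delta$.

We use the Tits--Vinberg theory \cite{Vin}; see also \cite[Section 4]{Lut24}. The group $W$ is a Coxeter group on these generators, $\cC$ is a fundamental domain on $W\cC$, and $A$ has trivial stabilizer. The cone $W_J\cC_J$ is convex for finite $J$. Finally,
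\begin{equation}\label{eq:dom}
wx-x\in\sum_{\alpha\in J}\RR_{\ge0}\,\alpha\qquad(x\in\cC,\ w\in W_J).
\end{equation}

\begin{lemma}\label{lem:tits}
The cone $W\cC$ is convex. If $\cK$ is a closed convex $W$-invariant cone on which $\deg\ge0$, then $(\cK\cap\cC)^+$ is a fundamental domain for $W$ on $\cK^+$.
\end{lemma}
\begin{proof}
Let $P$ be a cone spanned by finitely many points of $W\cC$. They lie in $W_J\cC$ for some finite $J$. By \eqref{eq:dom}, every $\alpha^\vee$ with $\alpha\notin J$ is nonnegative on $W_JP$. Since $W_J\cC_J$ is convex, each $x\in P$ has a translate
\[
wx\in wP\cap\cC_J=wP\cap\cC,\qquad w\in W_J.
\]
This proves convexity. A lattice point of $\cK$ has a translate of least degree, and that translate lies in $\cC$. Thus every $x\in\cK^+$ lies in a rational cone $P\subset\cK$ as above. The cone $wP\cap\cC_J$ is rational polyhedral, so $wx\in(\cK\cap\cC)^+$.
\end{proof}

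On $N^1(Y)$ we take $\deg x=x\cdot A^{n-1}$ for a fixed ample divisor $A$.

\section{$K$-trivial conic contractions}\label{sec:con}

\begin{lemma}\label{lem:conic}
Let $p\colon X\to\bar X$ be a conic contraction. Near every point of a dense open set $B^\circ\subset B$, it is analytically the product of a polydisc $V\subset B^\circ$ with the minimal resolution of an $A_r$ singularity, where $r\in\{1,2\}$. In particular $E\cdot\ell=-2$.
\end{lemma}
\begin{proof}
The morphism $p$ is crepant, so $\bar X$ is canonical. Along a dense open subset of $B$ it is locally the product of a polydisc and a Du Val singularity \cite[Corollary 1.14]{Rei}. As $X$ is terminal, it is the minimal resolution there. Since $E$ is irreducible, monodromy acts transitively on the vertices of the Dynkin diagram. This leaves only $A_1$ and $A_2$.
\end{proof}

\begin{proposition}[Rigidity of the fiber class]\label{prop:rigid}
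Let $Y\dashrightarrow X\to\bar X$ be a conic model of $E$ with $H^0(M_E)\ne0$, and let $X\dashrightarrow X'$ be a composite of flops and flips.
\begin{enumerate}
\item The map $X\dashrightarrow X'$ is an isomorphism near a general fiber $\ell$.
\item Every primitive contraction of $X'$ with exceptional divisor $E$ contracts $\ell$.
\item If a subvariety $S\subsetneq E$ of $X'$ meets a general $\ell$, then $S$ is not covered by $K_{X'}$-trivial rational curves.
\end{enumerate}
In particular, $\ell_E$ is the class of a curve on $Y$ and is independent of the model.
\end{proposition}
\begin{proof}
Suppose that (1) holds for $X'$, as it does for $X'=X$. Call a subvariety $S\subset E$ of $X'$ \emph{horizontal} if it meets a general $\ell$. Then $S=E$, or $S$ is generically finite over $B$. Take a high resolution $\tilde S$, with its morphism $q\colon\tilde S\to\tilde B$. By the negativity lemma, the difference $K_X-K_{X'}$ on a common resolution is effective, and its support misses a general $\ell$. Hence
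\begin{equation}\label{eq:eff}
q^*K_{\tilde B}-K_{X'}|_{\tilde S}\sim_\QQ q^*M_E+(K_X-K_{X'})|_{\tilde S}
\quad\text{is $\QQ$-effective.}
\end{equation}
If $S\ne E$, the ramification formula shows that $K_{\tilde S}-K_{X'}|_{\tilde S}$ is $\QQ$-effective too. Since $K_{\tilde S}$ is negative on a covering family of rational curves, (3) follows.

Let $f$ be a primitive birational contraction of $X'$ that does not contract $\ell$. The components of $\ell$ are numerically equivalent, so $f$ contracts none of them. Suppose that $\Exc(f)$ has a horizontal component $S$, and let $G$ be as in Lemma~\ref{lem:subadj}. Then $q|_G$ is generically finite onto its image, and these images cover $\tilde B$. Cut the family of the $G$ down to one whose total space is generically finite over $\tilde B$. The ramification formula shows that $K_G-q^*K_{\tilde B}|_G$ is effective. Together with \eqref{eq:eff}, this contradicts Lemma~\ref{lem:subadj}.

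This proves (2). If $f$ is small, it does not contract $\ell$, and a horizontal subvariety of $\Exc(f)$ would be a component for dimension reasons. So $\Exc(f)$ misses a general $\ell$, and (1) follows by induction on the number of steps.
\end{proof}

\section{Deformations of $K$-nonpositive contractions}\label{sec:def}
\subsection{Flips in families}
Let $p\colon X\to\bar X$ be a primitive $K$-nonpositive birational contraction, and let $\cX$ be a family with central fiber $X$. As $R^1p_*\cO_X=0$, the morphism $p$ extends to a proper bimeromorphic morphism $P\colon\cX\to\bar\cX$ onto a deformation of $\bar X$ \cite[11.4]{KM92}. We have $\Exc(P)\cap X=\Exc(p)$, so $P$ is small if $p$ is.

If $p$ has exceptional divisor $E$, then \emph{$P$ is small if and only if $E$ does not persist}. Indeed, an exceptional divisor of $P$ meets $X$ in $E$. Conversely, $\cE\cap X=E$ gives $\dim P(\cE)\le\dim p(E)+1<n$, so $\cE$ is exceptional.

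Nakayama's lemma gives $R^iP_*\cO_\cX=0$ for $i>0$. By the exponential sequence, for $b\in\bar X$,
\begin{equation}\label{eq:pic}
(R^1P_*\cO_\cX^*)_b\cong H^2(p^{-1}(b),\ZZ)\cong(R^1p_*\cO_X^*)_b.
\end{equation}
So line bundles extend uniquely from $X$ to $\cX$, locally over $\bar\cX$. In particular there is, locally over $\bar\cX$, an effective Cartier divisor $\cG$ such that $\cO(-\cG)$ is $P$-ample and extends a fixed $p$-ample line bundle. Since $p$ is primitive, \eqref{eq:pic} also shows that every global $\QQ$-Cartier divisor on $\cX$ is, locally over $\bar\cX$, $\QQ$-linearly equivalent to a multiple of $\cG$.

The following argument adapts \cite[Theorem 4.1]{dFH}; compare \cite[11.10]{KM92}.

\begin{lemma}\label{lem:flip}
Suppose that $P$ is small. There is a small morphism $\cX^+\to\bar\cX$ for which the strict transforms $\cG^+$ are relatively ample. If $X^+$ is its central fiber, then $(\cX^+,X^+)$ is plt and $X^+\dashrightarrow X$ contracts no divisor. Global $\QQ$-Cartier divisors on $\cX$ stay $\QQ$-Cartier on $\cX^+$. If $p$ is small, then $X^+$ is its flip or flop.
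\end{lemma}
\begin{proof}
Work near a fiber of $P$. For small $\epsilon>0$, the pair $(\cX,X+\epsilon\cG)$ is plt and $(X,\epsilon\cG|_X)$ is terminal. Moreover $K_\cX+\epsilon\cG$ is $\QQ$-linearly equivalent to a positive multiple of $\cG$. Its flip exists, because klt flips exist for small projective morphisms of complex spaces \cite[Theorem 1.14]{Fuj}. By \eqref{eq:pic} the local flips are independent of the choices, so they glue. Multiples of $\cG^+$ are $\QQ$-Cartier, which gives the assertion on $\QQ$-Cartier divisors.

The fiber $X^+$ is the strict transform of $X$. Discrepancies do not decrease under the flip, so $(\cX^+,X^++\epsilon\cG^+)$ is plt and $X^+$ is normal. By adjunction, a prime divisor $F\subset X^+$ exceptional over $X$ would satisfy
\[
0<a(F,X,\epsilon\cG|_X)\le a(F,X^+,\epsilon\cG^+|_{X^+})\le0,
\]
which is absurd. If $p$ is small, it follows that $X^+\to\bar X$ is small and that the strict transform of $\cG|_X$ is relatively ample. This characterizes the flip or flop of $p$.
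\end{proof}

We can therefore \emph{transport} a family along any sequence of flops and flips of its central fiber. Transport is an isomorphism in codimension one on the total space, and hence on the fibers over $t\ne0$. It is also an isomorphism near the points of the central fiber that no step modifies. So it commutes with restriction of divisors to the central fiber and preserves persistence.

\begin{lemma}\label{lem:codim}
If $p$ is divisorial and its exceptional divisor $E$ does not persist, then $p$ is a conic contraction.
\end{lemma}
\begin{proof}
Suppose that $B=p(E)$ has codimension at least three. Let $L=\cO_X(mE)$ be invertible, with $m>0$. Kawamata--Viehweg vanishing shows that $Rp_*(\omega_X\otimes L^{-1})$ is a sheaf $\cF\subset\omega_{\bar X}$. The quotient is supported on $B$, so Grothendieck duality gives
\[
R^1p_*L\cong\mathcal Ext^1(\cF,\omega_{\bar X})\cong\mathcal Ext^2(\omega_{\bar X}/\cF,\omega_{\bar X})=0.
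\]
A local extension $\cL$ of $L$ then has $R^1P_*\cL=0$, by Nakayama's lemma. So the section defining $mE$ extends locally over $\bar\cX$. Its zero divisor is $P$-exceptional, although $P$ is small.

Thus $B$ has codimension two. If $p$ were $K$-negative, $\bar X$ would be terminal. Then $\bar X$ and $\bar\cX$ would be smooth at a general point of $B$, and $P$ could not be small there.
\end{proof}

\subsection{The reflected family}\label{ss:local}
Now let $p$ be a conic contraction. Take a polydisc $V\subset B^\circ$ with coordinates $u$, and let $X_V\subset X$ be the product neighbourhood of Lemma~\ref{lem:conic}. Near a fiber, $P$ is a simultaneous resolution of a deformation of $A_r$ over $V\times\DD$. By the Brieskorn--Tyurina theory \cite{Hui,KaM}, there are local coordinates with
\[
\bar\cX=\Bigl\{xy=\prod_{i=0}^r\bigl(z-a_i(u,t)\bigr)\Bigr\},\qquad a_i(u,0)=0,
\]
such that $\cX$ is covered by charts $\cU_0,\dots,\cU_r$ with coordinates $(\xi_j,\eta_j,u,t)$, where
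\[
\xi_j=x\Big/\prod_{i<j}(z-a_i),\qquad \xi_j\eta_j=z-a_j.
\]
Thus $\xi_0=x$ and $\eta_r=y$. On $X_V$ the forms $d\xi_j\wedge d\eta_j\wedge du$ glue to a volume form $\Omega$, where $du=du_1\wedge\dots\wedge du_{n-2}$. Put $a=a_0-a_r$. Then
\begin{equation}\label{eq:persist}
E\text{ persists}\iff a\equiv0.
\end{equation}
Indeed, exceptional divisors of $P$ occur exactly when two of the $a_i$ coincide identically. If this happens while $a\not\equiv0$, then $r=2$ and exactly one of $a_0\equiv a_1$, $a_1\equiv a_2$ holds. The exceptional divisor then meets $X$ in only one of the two local branches of $E$, which is impossible.

Assume that $a\not\equiv0$. Reversing the order of the $a_i$ gives a second small resolution with the same central fiber. Let $\Phi$ be the bimeromorphic map to it. On $\cU_0$ and $\cU_r$, respectively, it is
\begin{equation}\label{eq:Phi}
(x,\eta_0)\mapsto(x,\eta_0+a/x),\qquad(\xi_r,y)\mapsto(\xi_r-a/y,\,y),
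\end{equation}
with $u$ and $t$ fixed. We claim that every divisor $\cD$ near $\ell$ satisfies
\begin{equation}\label{eq:refl}
(\Phi_*\cD)|_X=\cD|_X+(\cD\cdot\ell)E.
\end{equation}
Both sides are additive and agree on principal divisors. Let $\cD_j$ be the strict transform of $\{x=z-a_j=0\}$. Let $C_{j+1}\subset X_V$ be the closure of $\{\xi_j=0\}$, so that $E=C_1+\dots+C_r$. The charts give $\cD_j|_X=C_{j+1}+\dots+C_{r+1}$. By \eqref{eq:pic} the $\cD_j$ generate the local Picard group. The map $\Phi$ replaces $j$ by $r-j$. Also $\cD_0\cdot\ell=-1$, $\cD_r\cdot\ell=1$, and $\cD_1\cdot\ell=0$ when $r=2$. This proves \eqref{eq:refl}.

For the rest of the section, fix a conic model $Y\dashrightarrow X\to\bar X$ of $E$. Let $U$ be the open subset of $Y$ and $X$ that none of the flops modifies. Its complement has codimension at least two in both.

\begin{proposition}\label{prop:reflect}
Let $\cY$ be a family with central fiber $Y$ in which $E$ does not persist. There are a family $\cY^+$ with central fiber $Y$ and an isomorphism in codimension one $\Phi\colon\cY\dashrightarrow\cY^+$ over $\DD$, inducing the identity of $Y$, such that:
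\begin{enumerate}
\item $\Phi$ is a local isomorphism along $U\setminus E$, and is given by \eqref{eq:Phi} near general points of $E$;
\item $[(\Phi_*\cD)|_Y]=\sigma_E[\cD|_Y]$ for every divisor $\cD$ on $\cY$.
\end{enumerate}
\end{proposition}
\begin{proof}
Transport $\cY$ to a family $\cX$. Apply Lemma~\ref{lem:flip}, choosing $\cG$ with $\cG|_X\sim mE$ and $m>0$. By \eqref{eq:refl}, the transform of $\cG$ on the reversed resolution is relatively ample. So $\cX^+$ is the reversed resolution along $B^\circ$.

It follows that $X\dashrightarrow X^+$ contracts no divisor, and by Lemma~\ref{lem:flip} neither does its inverse. Equation \eqref{eq:refl} now gives $\cG^+|_{X^+}\sim-mE$. Thus $-E$ is ample over $\bar X$ on both $X$ and $X^+$, and so $X^+=X$. Transport $\cX^+$ back along the inverse flops to get $\cY^+$. Both assertions follow from the construction and \eqref{eq:refl}.
\end{proof}

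We call $\cY^+$ the \emph{reflection of $\cY$ in $E$}.

\subsection{The obstruction map}
\begin{theorem}\label{thm:ob}
There are linear maps
\[
\ob\colon H^1(Y,T_Y)\to H^0(\tilde B,M_E),\qquad\iota\colon H^0(\tilde B,M_E)\to H^1(Y,T_Y)
\]
with $\ob\circ\,\iota=-2\cdot\mathrm{id}$, and the following hold.
\begin{enumerate}
\item If $E$ fails to persist in some family $\cY$, then $H^0(\tilde B,M_E)\ne0$.
\item If $\cY$ has Kodaira--Spencer class $v$ and $\ob(v)\ne0$, then $E$ does not persist, and $\cY^+$ has Kodaira--Spencer class $v+\iota(\ob(v))$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: Construction of $\ob$.}
Let $\hat X\to X$ be a resolution that is an isomorphism over the smooth locus, and let $\hat Y$ be a common resolution of $Y$ and $\hat X$. The bundles $\omega_Y$ and $\omega_{\bar X}$ have the same pullback to $\hat Y$. Write $\omega$ for any pullback of either. Let $\tilde E$ be a resolution of $E$ with morphisms to $\hat Y$ and $q\colon\tilde E\to\tilde B$. Since $T_Y=\Omega_Y^{n-1}\otimes\omega^{-1}$, we may define $\ob$ as the composite of maps on Dolbeault cohomology
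\begin{multline*}
H^{n-1,1}(Y,\omega^{-1})\to H^{n-1,1}(\hat Y,\omega^{-1})\to H^{n-1,1}(\hat X,\omega^{-1})\\
\to H^{n-1,1}(\tilde E,\omega^{-1})\xrightarrow{q_*}H^{n-2,0}(\tilde B,\omega^{-1})=H^0(\tilde B,M_E).
\end{multline*}
The arrows are alternately pullback of forms and pushforward of currents.

The class obtained from $v$ on $\hat X$ agrees with $v$ on $U$. The restriction $H^1(X_V,T_X)\to H^1(X_V\cap U,T_X)$ is injective, because $X_V$ is smooth and $X_V\setminus U$ has codimension at least two. Hence:
\begin{itemize}
\item[$(*)$] If $v'\in H^1(X_V,T_X)$ agrees with $v$ on $X_V\cap U$, then $\ob(v)|_V$ is the integral of $v'$ over the fibers of $E\to V$.
\end{itemize}

\smallskip\noindent\emph{Step 2: Kodaira--Spencer classes.}
Let $v$ be the class of $\cY$, and let $\cX$ be the transported family. The charts of $\cX$ are glued by
\[
\xi_j=1/\eta_{j-1},\qquad\eta_j=\eta_{j-1}(\xi_{j-1}\eta_{j-1}+a_{j-1}-a_j).
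\]
Write a dot for $\partial_t$ at $t=0$. The Kodaira--Spencer cocycle of $\cX$ on $\cU_{j-1}\cap\cU_j$ is
\[
(\dot a_{j-1}-\dot a_j)\,\xi_j^{-1}\partial_{\eta_j}=-(\dot a_{j-1}-\dot a_j)\,d\log\xi_j\wedge du\otimes\Omega^{-1}.
\]
Its integral over the $j$-th component of the fiber is $c(\dot a_{j-1}-\dot a_j)\,du\otimes\Omega^{-1}$, for a universal constant $c\ne0$. Summing and using $(*)$, we get
\begin{equation}\label{eq:KS}
\ob(v)|_V=c\,\dot a\,du\otimes\Omega^{-1}.
\end{equation}

\smallskip\noindent\emph{Step 3: Polar vector fields.}
Let $s$ be a holomorphic section of $M_E$ over $B^\circ$, and let $f$ be a local equation of $E$. The expression $\theta_s=d\log f\wedge q^*s$ defines a section of $T_Y(E)/T_Y$ on a dense open subset of $E$. We claim that \emph{$\theta_s$ extends to all of $E\subset Y$ if and only if $s$ extends to $\tilde B$.}

Suppose that $\theta_s$ extends, and let $\delta(\theta_s)\in H^1(Y,T_Y)$ be its coboundary. On $X_V$, pull $s$ back to a twisted form $\tilde s$ by the product structure. If the $f_i$ are local equations of $E$ in $X_V$, the forms $d\log f_i\wedge\tilde s$ are local lifts of $\theta_s$. So on $X_V\cap U$, the class $\delta(\theta_s)$ agrees with that of the cocycle $d\log(f_i/f_j)\wedge\tilde s$. Up to a universal constant, this is $c_1(E)\wedge\tilde s$. We absorb the constant into $\ob$. Then $(*)$ gives
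\begin{equation}\label{eq:minus2}
\ob(\delta(\theta_s))|_{B^\circ}=(E\cdot\ell)\,s=-2s.
\end{equation}
The left side extends to $\tilde B$, and hence so does $s$.

Conversely, suppose that $s$ extends. Let $y_1,\dots,y_n$ be local coordinates on $Y$, and use them to trivialize $\omega$. Each $dy_i\wedge q^*s$ is a holomorphic top form on $\tilde E$. The direct image of $\omega_{\tilde E}$ lies in the dualizing sheaf $\omega_E$, so this form is the Poincar\'e residue of a local section of $\omega_Y(E)$. That is, the components $dy_i\wedge\theta_s$ of $\theta_s$ all extend. This proves the claim.

Define $\iota(s)=\delta(\theta_s)$. Then $\ob\circ\,\iota=-2\cdot\mathrm{id}$ by \eqref{eq:minus2}.

\smallskip\noindent\emph{Step 4: Comparison of $\cY$ and $\cY^+$.}
Suppose that $E$ does not persist. Near any point of $Y$, trivialize the smooth families $\cY$ and $\cY^+$, and expand
\[
\Phi^*y_i=y_i+\sum_{j\ge1}t^j\phi_{ij}(y).
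\]
By Proposition~\ref{prop:reflect}(1) and Hartogs' theorem, the $\phi_{ij}$ are holomorphic off $E$. Let $k$ be the least $j$ such that, somewhere on $Y$, some $\phi_{ij}$ is not holomorphic. It exists by \eqref{eq:Phi}, because $a\not\equiv0$.

All lower coefficients are holomorphic. So, modulo holomorphic vector fields, $\sum_i\phi_{ik}\partial_{y_i}$ is independent of the coordinates and the trivializations. By \eqref{eq:Phi}, we have $a=t^kg(u)+O(t^{k+1})$, and the polar part at general points of $E$ is $gx^{-1}\partial_{\eta_0}$ on $\cU_0$ and $-gy^{-1}\partial_{\xi_r}$ on $\cU_r$. Both equal $\theta_s$ with $s=-g\,du\otimes\Omega^{-1}$. These local sections glue to a nonzero section $s$ over $B^\circ$.

The functions $f\phi_{ik}$ are holomorphic outside codimension two, hence everywhere. Thus $\theta_s$ extends to $E$, and Step 3 gives $0\ne s\in H^0(\tilde B,M_E)$. This proves (1).

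If $\ob(v)\ne0$, then $\dot a\ne0$ by \eqref{eq:KS}. So $E$ does not persist, by \eqref{eq:persist}, and $k=1$. Along $Y$, the local lifts of $\partial_t$ to the two families differ by $\sum_i\phi_{i1}\partial_{y_i}$. Hence the class of $\cY^+$ is $v^+=v+\iota(s')$ with $s'=\pm s$. Reversing the $a_i$ changes the sign of $a$, so $\ob(v^+)=-\ob(v)$. Applying $\ob$ to $v^+=v+\iota(s')$ gives $s'=\ob(v)$.
\end{proof}

\section{Weyl groups and their geometric realizations}\label{sec:weyl}

\begin{proposition}\label{prop:genroots}
For every smooth projective $Y$, the pairs $([E],\ell_E)$ with $E\in\Delta_Y^{big}$ form a set of generalized roots.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:rigid}, $\ell_E$ is the class of a family of curves on $Y$ covering $E$. This gives integrality, condition (a), and $E'\cdot\ell_E\ge0$ for $E'\ne E$.

Suppose that $E\cdot\ell_{E'}=0<E'\cdot\ell_E$. Work on a conic model $p'\colon X'\to\bar X'$ of $E'$. By Proposition~\ref{prop:rigid}(1), some component $S$ of $E\cap E'$ meets a general fiber $\ell$ of $E$. By specialization, every point of $E'$ lies on a rational curve contracted by $p'$. The divisor $E$ has degree zero on these curves, so it contains those that meet it. Hence $S$ is covered by $K_{X'}$-trivial rational curves, contradicting Proposition~\ref{prop:rigid}(3).
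\end{proof}

So $W_Y^{big}$ is a Coxeter group, and so is $W_Y^{sm}$ when it is defined. Write $\cC^{big}$ and $\cC^{sm}$ for their fundamental chambers.

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Let $Z_i\subset\Def(Y)$ be countably many proper analytic subsets outside which the cones are the generic ones. Let $E$ be a root. By Theorem~\ref{thm:ob}, $\ob\ne0$ and $v\mapsto v^+=v+\iota(\ob(v))$ is a linear involution of $H^1(Y,T_Y)$. So we can choose $v$ with $\ob(v)\ne0$ such that neither $v$ nor $v^+$ lies in the tangent cone at the origin of any $Z_i$.

As $\Def(Y)$ is smooth, $v$ is the Kodaira--Spencer class of a family $\cY$. Its reflection $\cY^+$ has class $v^+$. Neither classifying disc lies in a $Z_i$. For very general $t$, the map $\Phi_t$ is therefore an isomorphism in codimension one between two very general deformations of $Y$. It acts on $N^1(Y)$ by $\sigma_E$. Hence $\sigma_E$ preserves $\cMov(\Yg)$ and $\Bbig(\Yg)$.

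If $E\in\Delta_Y^{sm}$, then $\Phi_t$ takes an ample class to an ample class. So it is an isomorphism, and $\sigma_E$ preserves $\Nef(\Yg)$. Both actions are faithful because the cones span $N^1(Y)$.
\end{proof}

The quasi-ruled surfaces of \cite{Wil,Lut26} have the following analogue.

\begin{lemma}\label{lem:small}
In the setting of Theorem~\ref{thm:A}, suppose that $E$ has a conic contraction $Y\to\bar Y$ with $B^\circ=B$ and $M_E\cong\cO_B$. Then $E\in\Delta_Y^{sm}$.
\end{lemma}
\begin{proof}
Take a family with $\ob(v)\ne0$. The integrals of $v$ over the components of the fibers form a nonzero section of the pullback of $M_E$ to a connected \'etale cover of $B$. This section is constant. By Step 2 of Theorem~\ref{thm:ob}, each $a_i-a_j$ with $i\ne j$ is $t$ times a unit. So $P$ is an isomorphism for $t\ne0$. An ample line bundle on $\bar Y$ extends, since $H^2(\bar Y,\cO_{\bar Y})=0$. Its pullback lies in $\ell_E^\perp$ and is ample on $\cY_t$, hence on $\Yg$.
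\end{proof}

\section{The case of nef anticanonical bundles}\label{sec:nef}
In this section $-K_Y$ is nef, and we write $W=W_Y^{big}$.

\subsection{The chamber decomposition}
Every big class is a positive multiple of $K_Y+\Gamma$ for a klt pair with $\Gamma$ big. Indeed, write it as $A+G$ with $A$ ample and $G$ effective, and note that $-K_Y+\epsilon A$ is ample. The existence and finiteness of minimal models \cite[Theorem 1.2, Corollary 1.1.5]{BCHM}, the basepoint-free theorem and Kawamata--Viehweg vanishing therefore give the following standard facts.
\begin{itemize}
\item The cone $\Mov^b(Y)$ is the union of the cones $\Nef(X)\cap\Bbig(X)$ over the SQMs $X$ of $Y$. Locally in $\Bbig(Y)$, these are finitely many rational polyhedral cones.
\item A nef and big $\QQ$-divisor $D$ on such an $X$ is semiample, and $H^i(X,mD)=0$ for $i>0$ and $m>0$ sufficiently divisible.
\item Each facet $F$ of $\Mov^b(Y)$ lies in $\ell_F^\perp$, where $\ell_F$ spans the ray of a primitive divisorial contraction $p_F$ of some SQM. The inequalities $x\cdot\ell_F\ge0$ cut out $\Mov^b(Y)$ in $\Bbig(Y)$.
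\end{itemize}
Let $E_F$ be the exceptional divisor of $p_F$. Since $-K_Y\in\cMov(Y)$, the contraction $p_F$ is $K$-nonpositive. The next proof uses the length estimate in the manner of \cite{Kaw08}.

\begin{lemma}\label{lem:SQM}
Every SQM of $Y$ is a composite of flops and flips. If $K_Y\cdot\ell_F=0$, then $p_F$ can be chosen on a model obtained from $Y$ by flops alone.
\end{lemma}
\begin{proof}
Let $D\in\Mov^b(Y)$. Choose a rational $\epsilon>0$ and a klt pair $(Y,\Gamma)$ with $\Gamma\equiv\epsilon D$. The class $\Gamma-(2n+1)K_Y$ is also represented by a big klt boundary. By \cite{BCHM} we can run a terminating MMP for
\[
K_Y+\Gamma-(2n+1)K_Y\equiv\epsilon D-2nK_Y.
\]
Its steps are small because this class lies in $\cMov(Y)$.

Suppose that on the current model $-K$ is nef and Cartier and $\Gamma$ is a klt boundary. The next ray is then $(K+\Gamma)$-negative. By \cite[Theorem 1]{Kaw91} it contains a curve $C$ with $-(K+\Gamma)\cdot C\le2n$. Thus $(2n+1)(-K\cdot C)<2n$, and so $K\cdot C=0$. The step is a flop and preserves our assumptions. Hence $\epsilon D-2nK_Y$ is nef on a model reached by flops.

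If $K_Y\cdot\ell_F=0$ and $D$ is very general in $F$, then $\epsilon D-2nK_Y$ is very general in $F$. This gives the second assertion. For the first, take $D$ very general in the ample cone of the given SQM. The segment from $\epsilon D-2nK_Y$ to $\epsilon D$ lies in the interior of $\Mov^b(Y)$. It crosses finitely many walls, each transversally and at a general point. Its direction is $K_Y$, so each crossing is a flip.
\end{proof}

We choose $p_F$ on a model reached by flops whenever $K_Y\cdot\ell_F=0$.

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
Let $\mathcal R$ be the set of facets of $\Mov^b(Y)$ that do not lie in the mirror of a root. If $F\in\mathcal R$, then $E_F$ is not a root, by Lemma~\ref{lem:SQM} and Proposition~\ref{prop:rigid}(2). Hence $E\cdot\ell_F\ge0$ for every root $E$. We claim that
\[
\cT_Y=\{x\in W\cC^{big}: wx\in\Bbig(Y)\text{ and }wx\cdot\ell_F\ge0\text{ for all }w\in W,\ F\in\mathcal R\}.
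\]
The inclusion $\subset$ follows from $\Mov^b(Y)\subset\cC^{big}$ and \eqref{eq:dom}. Conversely, let $x$ lie in the right side. Its translate in $\cC^{big}$ is big and satisfies every facet inequality, so it lies in $\Mov^b(Y)$. The right side is convex by Lemma~\ref{lem:tits}.
\end{proof}

\subsection{Fundamental domains}
\begin{proof}[Proof of Theorem~\ref{thm:B}(2) and (3)]
By Section~\ref{ss:def}, we may assume that $Y'$ is a very general fiber of a projective family $\cY\to\DD$. Then $-K_{Y'}$ is nef, so $\Mov^b(Y')$ is spanned by its rational points. Fix a class $A\in N$ that is ample on $Y$ and $Y'$.

Define \emph{descendants} recursively. The pair $(\cY,1)$ is a descendant. If $(\cY_1,w)$ is one and the root $E$ does not persist in $\cY_1$, then $(\cY_1^+,\sigma_Ew)$ is one, where $\cY_1^+$ is the reflection in $E$. By Proposition~\ref{prop:reflect}, the map $\cY\dashrightarrow\cY_1$ is an isomorphism in codimension one and acts on divisor classes by $w$.

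\smallskip\noindent\emph{Step 1: If $(\cY_1,w)$ is a descendant, $x\in N$ and $wx\in\Mov^b(Y)$, then $x\in\Mov^b(Y')$ and $\vol_{Y'}(x)=\vol_Y(wx)$.}
The cone $\Mov^b(Y)\cap wN$ is locally rational polyhedral and volumes are continuous, so we may assume that $x$ is rational. Let $X$ be an SQM on which $wx$ is nef. Using Lemma~\ref{lem:SQM}, transport $\cY_1$ to a family $\cX$. A $\QQ$-divisor of class $x$ on $\cY$ becomes a $\QQ$-Cartier divisor $\cD$ on $\cX$, with $\cD|_X$ nef and big.

For sufficiently divisible $m$, the divisor $m\cD|_X$ is basepoint free and has no higher cohomology. Its sections extend, so $m\cD$ is basepoint free on the nearby fibers. There $\cD$ has volume $(\cD|_X)^n=\vol_Y(wx)$. These fibers are isomorphic in codimension one to those of $\cY$, and the assertion follows.

\smallskip\noindent\emph{Step 2: Persistent divisors bound the movable cone.}
Let $(\cY_1,w)$ be a descendant. Let $p$ be a primitive divisorial contraction of an SQM $X$, with exceptional divisor $E$ and contracted curve $C$. Suppose that $E$ persists in $\cY_1$, with prime divisor $\cE$. Then
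\begin{equation}\label{eq:bound}
\cD|_X\cdot C\ge0\quad\text{for every prime divisor }\cD\ne\cE.
\end{equation}
Indeed, otherwise $\cD$ would be negative on all curves contracted by $P$. It would then contain the exceptional divisor $\cE$. A rational class in the interior of $\cMov(Y')$ is represented by an effective $\QQ$-divisor on $\cY$ that does not contain the transform of $\cE$. Hence $wx\cdot C\ge0$ for all $x\in\cMov(Y')$.

\smallskip\noindent\emph{Step 3: $\Mov^b(Y')\subset\cT_Y$.}
By convexity of $\cT_Y$ it suffices to treat an integral class $x$. For every descendant, $wx$ is big on $Y$ by semicontinuity. Choose $(\cY_1,w)$ so that the positive integer $\deg(wx)$ is minimal.

Suppose that $wx\cdot\ell_F<0$ for some facet $F$. By Step 2, $E_F$ does not persist in $\cY_1$. By Lemma~\ref{lem:codim}, $p_F$ is a conic contraction, so by our choice of $p_F$ it gives a conic model. Theorem~\ref{thm:ob}(1) shows that $E_F$ is a root. Reflecting in $E_F$ gives a descendant with $\deg(\sigma_{E_F}wx)<\deg(wx)$, a contradiction. Hence $wx\in\Mov^b(Y)$.

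\smallskip\noindent\emph{Step 4: The group $W'$.}
For each descendant $(\cY_1,w)$ and each root $E$ that persists in $\cY_1$, put
\[
\beta=w^{-1}[E],\qquad\beta^\vee(x)=wx\cdot\ell_E,\qquad r_\beta=w^{-1}\sigma_Ew.
\]
A positive multiple of $\beta$ is the class of a prime divisor $\cE_\beta$ on $\cY$. So $\beta\in N$, $\deg\beta>0$, and $r_\beta$ preserves $N$. Let $W'$ be generated by the $r_\beta$. It acts faithfully on $N$, because $A$ has trivial stabilizer in $W$. For the same reason $\beta^\vee(A)\ne0$, and so $\beta^\vee(A)>0$ by Step 2.

Two reflections $r,r'\in W$ with the same $(-1)$-eigenline $\RR\beta$ are equal. Indeed, there is a linear form $\lambda$ with $(rr')^jx=x+j\lambda(x)\beta$ for all $j\in\ZZ$. For ample $x$ these classes are big, by \eqref{eq:dom}. Since $\Bbig(Y)$ contains no line, $\lambda=0$.

Keep one pair $(\beta,\beta^\vee)$ for each reflection $r_\beta$. For distinct pairs, $\beta$ and $\gamma$ are not proportional. Thus $\cE_\beta\ne\cE_\gamma$, and $\beta^\vee(\gamma)\ge0$ by \eqref{eq:bound}. If $\gamma^\vee(\beta)=0$, then $r_\gamma r_\beta r_\gamma$ has $(-1)$-eigenline $\RR\beta$, so it equals $r_\beta$. This means $\beta^\vee\circ r_\gamma=\beta^\vee$, that is, $\beta^\vee(\gamma)=0$. Our pairs therefore form a set of generalized roots in $N$. By Step 2, their chamber $\cC'\subset N$ contains $\cMov(Y')$.

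\smallskip\noindent\emph{Step 5: Conclusion.}
Every element of $W$ has the form $ww'$, where $(\cY_1,w)$ is a descendant and $w'\in W'$. To see this, multiply such a product on the left by $\sigma_E$. If $E$ does not persist in $\cY_1$, replace $w$ by $\sigma_Ew$. If it persists, replace $w'$ by $(w^{-1}\sigma_Ew)w'$.

Given $x\in\cT_Y\cap N$, choose such a product with $ww'x\in\Mov^b(Y)$. Step 1 gives $w'x\in\Mov^b(Y')$. Together with Step 3, this shows that
\[
\cT_Y\cap N=W'\cdot\Mov^b(Y').
\]
As $\Mov^b(Y')\subset\cC'$, it is a fundamental domain and equals $\cT_Y\cap\cC'$. If $x$ already lies in $\Mov^b(Y')$, then $w'x=x$, and Step 1 gives (3).

Finally, let $x\in\overline{\cT}_Y\cap\cC'$. For $\epsilon>0$, the class $x+\epsilon A$ lies in $\cC'$ and in the interior of the convex cone $\cT_Y$. Therefore
\begin{equation}\label{eq:closed}
\overline{\cT}_Y\cap\cC'=\cMov(Y').
\end{equation}
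Since $N$ is rational, $(\overline{\cT}_Y\cap N)^+=\cT_Y^+\cap N$. Lemma~\ref{lem:tits} now completes the proof of (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2) and (3)]
Steps 1 and 3 above give $\Mov^b(Y)\subset\Mov^b(\Yg)\subset\cT_Y$. The middle cone is $W$-invariant by Section~\ref{sec:weyl}, so it equals $\cT_Y$. Now apply Theorem~\ref{thm:B} to the constant family, for which $W'=W$. This gives (2), and \eqref{eq:closed} becomes $\cMov(\Yg)\cap\cC^{big}=\cMov(Y)$.

If a root $E$ is not in $\Delta_Y^{sm}$, then $\ell_E$ has no zero on $\Amp(\Yg)\supset\Amp(Y)$, so it is positive there. Hence
\[
\Nef(\Yg)\cap\cC^{sm}=\Nef(\Yg)\cap\cC^{big}=\Pi.
\]
By Lemma~\ref{lem:tits}, $\Pi^+$ is a fundamental domain on $\Nef^+(\Yg)$. This cone contains the invariant cone $\Nef(\Yg)\cap\Bbig(\Yg)$, by local polyhedrality. By (2), the latter meets $\cC^{sm}$ in $\Pi\cap\Bbig(Y)$.

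Suppose that $n\le3$ and $\Pi\ne\Nef(Y)$. Then some facet of $\Nef(Y)$ meets the interior of $\Pi$. Its contraction is small, so $n=3$. It is $K$-trivial, since smooth threefolds have no flips. But a facet defined by a small $K$-trivial contraction of a smooth threefold still bounds $\Nef(\Yg)$, by the dimension count in \cite[Proposition 4.1]{Lut26}. This is a contradiction.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{The nef cone in dimension at least four}
Totaro~\cite[Theorem 1.1]{Tot} degenerates $\PP^2\times\PP^2$ to a weak Fano fourfold with a Mukai flop. There the nef cone is still a fundamental domain for the exchange of the factors. We blow up a surface to destroy this symmetry.

\begin{proposition}\label{prop:example}
For every $n\ge4$ there is a smooth weak Fano $n$-fold $Y$ such that $\Nef(Y)\ne\Nef(\Yg)$, while $g\Amp(Y)\cap\Amp(Y)\ne\emptyset$ for every linear automorphism $g$ of $\Nef(\Yg)$.
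\end{proposition}

Weak Fano manifolds satisfy the hypotheses of Theorem~\ref{thm:A}, by Kawamata--Viehweg vanishing and \cite{San}.

\begin{proof}
Scale the class of the Euler sequence on $\PP^2$ by $t$, to get extensions
\[
0\to\Omega^1_{\PP^2}(1)\to V_t\to\cO(1)\to0.
\]
Let $P_t$ be the bundle of lines in $V_t$, so that $P_t=\PP^2\times\PP^2$ for $t\ne0$. Let $H_1$ be the hyperplane class of the base and $H_2$ the relative hyperplane class. The flag variety $D=\PP(\Omega^1_{\PP^2}(1))\subset P_t$ has class $H_1+H_2$. It is nef because $D|_D$ is ample, and $-K_{P_t}=3D$.

Let $Y_t$ be the blowup of $P_t$ along the preimage in $D$ of a smooth conic of the base. The strict transform $\tilde D\cong D$ has normal class $H_2-H_1$. Put $H_3=H_1+\tilde D$. The classes $H_3$ and $H_2+H_3=D+\tilde D$ restrict on $\tilde D$ to the nef classes $H_2$ and $2H_2$. So both are nef on every $Y_t$. Also
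\[
-K_{Y_t}=2D+\tilde D=(H_1+H_2)+(H_2+H_3).
\]

For $t\ne0$ all the $H_i$ are nef. The dual basis is represented by three curves: a line in $\tilde D$ contracted by $H_2$, the strict transform of a general line in the fiber over a point of the conic, and an exceptional fiber of the blowup. Thus $\Nef(Y_t)$ is the orthant $\{\sum x_iH_i: x_i\ge0\}$, and $Y_t$ is Fano. It follows that $Y=Y_0$ is weak Fano. Nef cones are constant in smooth Fano families \cite{Wis}, so $\Nef(\Yg)$ is this orthant.

The section $\PP(\cO(1))\subset P_0$ is disjoint from $D$, and a line in it has degrees $(1,-1,1)$ on the $H_i$. Since $H_1$, $H_3$, $H_1+H_2$ and $H_2+H_3$ are nef, $\Nef(Y)$ is the part of the orthant where $\lambda=x_1-x_2+x_3\ge0$. For $n>4$, take the product with $\PP^{n-4}$. This adds a coordinate that does not occur in $\lambda$.

A linear automorphism $g$ of the orthant permutes and rescales the coordinates. So $\lambda$ and $\lambda'=\lambda\circ g^{-1}$ each have two positive coefficients and one negative coefficient. There are therefore basis vectors $e,e'$ with $\lambda(e)>0$, $\lambda'(e)\ge0$ and $\lambda'(e')>0$, $\lambda(e')\ge0$. Both forms are positive at the interior points of the orthant near $e+e'$.
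\end{proof}

\subsection{The role of the hypotheses}\label{ss:hyp}
The variety $Y=\FF_3\times\PP^{n-2}$ is unobstructed, has $H^2(\cO_Y)=0$, and has no roots. Its movable cone grows when it deforms to $\FF_1\times\PP^{n-2}$. So the fundamental domain statements fail without nefness of $-K_Y$.

Next let $Y=\FF_2\times C$ with $C$ an elliptic curve. Then $-K_Y$ is nef and $H^2(\cO_Y)=0$. The product $E$ of the negative section with $C$ is a root, since $M_E=\cO_C$. Deform $Y$ to the bundle $\PP(\cO\oplus(\cO(2)\boxtimes L))$ over $\PP^1\times C$, with $L$ nontrivial of degree zero. There $E$ has normal bundle $\cO(-2)\boxtimes L^{-1}$, whose $H^1$ vanishes. So $E$ and its ruling survive on a whole component of $\Def(Y)$, and $\sigma_E$ does not preserve the generic movable cone of that component. Thus Theorem~\ref{thm:A} fails without smoothness of $\Def(Y)$, and the group $W'$ of Theorem~\ref{thm:B} is needed even at the generic point of a component.

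\end{document}
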